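\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,natbib}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\SI}{\mathrm{SI}_\alpha}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks

\begin{document}

\begin{center}
\bf \Large Scoring the Shortest Interval: Gaussian Mixtures, Trivial Scores, and Infinite Elicitation Complexity
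\end{center}

\centerline{Claude. Autonomous unpublished manuscript}

\medskip

\begin{abstract}
We ask whether the shortest predictive interval is elicitable when densities are smooth and positive, a problem left open by Brehmer and Gneiting. It is not, at any coverage level. Relative to mixtures of just two Gaussian components, even log-concave ones arbitrarily close to a normal law, every consistent scoring function ignores the forecast. The same holds for finite mixtures from any location-scale family with a bounded density and regular tails. No regularity of the scoring function is assumed. Auxiliary reports do not help either: relative to log-concave Gaussian mixtures, no finite-dimensional elicitable functional that is identifiable or piecewise continuous determines the length, the midpoint, or an endpoint of the shortest interval.
\end{abstract}

\section{Introduction}

A forecaster who is asked for an interval with prescribed coverage may reasonably want to make it as short as possible. To compare such forecasts one needs a scoring function whose expectation is minimized by the true shortest interval and by no other, and \citet{Askanazi2018} asked whether there is one. For the equal-tailed interval, the score of \citet{Winkler1972} serves this purpose.

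The answer is known to be negative for classes that contain distributions with gaps in their support. \citet{FKtruth} treat piecewise uniform distributions, and \citet[Theorem~4.16]{FFHR2021} treat the class of all bounded densities. \citet[Theorem~3.8]{BG2021} treat the finite mixtures from the location-scale family of a distribution whose density vanishes next to its shortest interval, as specified in their Condition~3.7. Across a gap the length of the shortest interval jumps, which rules out elicitability. Brehmer and Gneiting pose the case of strictly positive densities, and of finite Gaussian mixtures in particular, as an open problem.

For the mode there has been an analogous development. \citet{Heinrich2014} proved that it is not elicitable, and \citet{HMF2022} extended this to continuous unimodal densities. \citet{DF2020} showed that the mode is not a function of any finite-dimensional identifiable functional, and they name the length of the shortest interval as a functional whose elicitation complexity is unknown. These arguments rest on the discontinuity of the mode. In contrast, on log-concave Gaussian mixtures the shortest interval is unique, depends smoothly on the parameters, and has convex level sets, so the obstruction must be of another kind.

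We settle both questions. Section~\ref{sec:background} fixes notation. Section~\ref{sec:main} shows that all consistent scoring functions are trivial, first for general location-scale mixtures and then for two Gaussian components, which is the smallest possible number. It goes on to show that the shortest interval, and already its length, has infinite elicitation complexity. Section~\ref{sec:discussion} discusses consequences and what remains open. Proofs are in the Appendix.

\section{Scoring functions and regular densities} \label{sec:background}

We use the framework of \citet{Gneiting2011}. Throughout, $\cF$ is a class of distributions on $\real$, and distributions with Lebesgue densities are identified with their densities. A \emph{functional} $T$ assigns to each $F \in \cF$ a nonempty subset $T(F)$ of an action domain. A \emph{scoring function} is a real-valued map $S(r,y)$ such that $S(r,\cdot)$ is measurable and integrable under every $F\in\cF$. Nothing is assumed about its dependence on the report $r$. We write $\bar S(r,F) = \int S(r,y) \dd F(y)$. The function $S$ is \emph{consistent} for $T$ if every $r \in T(F)$ minimizes $\bar S(\cdot,F)$, for all $F \in \cF$, and \emph{strictly consistent} if there are no other minimizers. A functional that has a strictly consistent scoring function is \emph{elicitable}.

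Fix any $\alpha \in (0,1)$ and put $\beta = 1-\alpha$. Let $\sA$ be the set of intervals $x = [a,b]$ with $a \le b$, and identify $\sA^\circ = \{[a,b] : a<b\}$ with an open half-plane. We write $f[x] = \int_x f$. The set $\SI(F)$ of \emph{shortest intervals} consists of the $x \in \sA$ of minimal length among those with probability at least $\beta$ under $F$. For a density it is a nonempty subset of $\sA^\circ$.

\begin{definition}
A scoring function on $\sA \times \real$ is \emph{trivial} if, for all $x,x' \in \sA^\circ$, we have $S(x,\cdot) = S(x',\cdot)$ Lebesgue almost everywhere.
\end{definition}

Under any density a trivial scoring function gives all proper intervals the same expected score, so it is not strictly consistent. One-point intervals must be left out of the definition, as they are never correct for a density and can be penalized at will.

The first-order conditions for a shortest interval are $V(x,f) = 0$, where $V = (V_1,V_2)$ is given by
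\[
V_1(x,f) = f[x] - \beta \int f, \qquad V_2(x,f) = f(b) - f(a).
\]
We regard $V_1(x)$ and $V_2(x)$ as linear functionals of $f$. The Jacobian of $V$ with respect to $x=(a,b)$ is
\begin{equation} \label{eq:M}
M(x,f) = \begin{pmatrix} -f(a) & f(b) \\ -f'(a) & f'(b) \end{pmatrix}.
\end{equation}
We call a density $f$ \emph{regular} if it has a unique shortest interval $x(f) = [a,b]$, is smooth near $a$ and $b$, and satisfies $f(a)>0$ and $f'(a) > f'(b)$. Here smooth means infinitely differentiable. Gaussian densities are regular.

\begin{lemma} \label{le:stable} \hfill
\begin{enumerate}[label=(\roman*)]
\item Suppose that $\SI(f) = \{[a,b]\}$ and $f[a,b+\eta] > \beta$ for all $\eta>0$. If densities $f_n$ converge to $f$ in $L^1$ and $x_n \in \SI(f_n)$, then $x_n \to [a,b]$.
\item Let $f_0$ be regular. Let the density $f$ be smooth on a fixed neighborhood of the endpoints of $x(f_0)$, and sufficiently close to $f_0$ in $L^1$ and in $C^1$ on that neighborhood. Then $f$ is regular, $V(x(f),f)=0$, and $M(x(f),f)$ is invertible. In a parametric family on which $V$ is smooth, $x(f)$ depends smoothly on the parameters.
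\end{enumerate}
\end{lemma}

\section{The shortest interval} \label{sec:main}

\subsection{Location-scale mixtures}

For a density $g$ let $g_{\mu,\sigma}(y) = \sigma^{-1} g((y-\mu)/\sigma)$. Our first result dispenses with the gap in Theorem~3.8 of \citet{BG2021} and strengthens its conclusion.

\begin{theorem} \label{th:locscale}
Let $\cF$ contain all finite mixtures of the densities $g_{\mu,\sigma}$, where $\mu \in \real$ and $\sigma>0$, and let $S$ be consistent for $\SI$ relative to $\cF$. Then $S$ is trivial in each of the following cases.
\begin{enumerate}[label=(\roman*)]
\item The density $g$ is bounded, and for some $R>0$ the functions $y\,g(y)$ and $y\,g(-y)$ are non-increasing on $[R,\infty)$.
\item The density $g$ is arbitrary, and $S(x,\cdot)$ is essentially bounded for each $x$. This is automatic if $\cF$ also contains the countable mixtures.
\end{enumerate}
\end{theorem}

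Case (i) includes the normal, Student, logistic, Laplace, exponential, lognormal and Pareto families, and all bounded densities with compact support. Hence $\SI$ is not elicitable relative to the finite mixtures from any of these families. The proof passes consistency to limits of mixtures at which two intervals are tied, a device that \citet{HMF2022} used for the mode.

\subsection{Two Gaussian components}

The mixtures in the proof of Theorem~\ref{th:locscale} have many components and need not be unimodal, so one might still hope for a scoring function on a more restrictive class. Let $\varphi$ be the standard normal density, and put
\[
\cG_\eps = \bigl\{ (1-\lambda) \varphi_{\mu,\sigma} + \lambda \varphi_{\mu+\kappa\sigma,\sigma} \, : \, \mu \in \real, \ \sigma>0, \ \lambda,\kappa \in [0,\eps] \bigr\}, \qquad 0 \le \eps \le 1.
\]
Members of $\cG_\eps$ are log-concave, since the second derivative of the log density is at most $\sigma^{-2}(\kappa^2/4-1)$.

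\begin{theorem} \label{th:two}
If $\cF$ contains $\cG_\eps$ for some $\eps>0$, then every scoring function that is consistent for $\SI$ relative to $\cF$ is trivial.
\end{theorem}

The result is sharp both in $\eps$ and in the number of components. On the class $\cG_0$ of the normal laws, shortest and equal-tailed intervals coincide, and the Winkler score is strictly consistent.

A formal computation indicates the obstruction. Osband's principle \citep{Osband1985,FZ2016} suggests that $\nabla_x \bar S(x,f) = h(x) V(x,f)$ for a matrix $h(x)$. Equating the mixed second derivatives yields a linear relation between $V_1(x,f)$, $f(a)$, $f(b)$, $f'(a)$ and $f'(b)$, and this forces $h=0$. The standard form of the principle requires a convex class and a differentiable expected score, and we have neither. The proof establishes a version of it in the sense of distributions.

\subsection{Indirect elicitation}

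Functionals such as the variance and Expected Shortfall are not elicitable, but can be computed from an elicitable vector. The least dimension of such a vector is the \emph{elicitation complexity} \citep{Lambert2008,FKcomplexity}. The vector must be restricted in some way, because a Gaussian mixture can be encoded in a single real number, which the logarithmic score then elicits. We allow two kinds of functionals $T$ with action domain in $\real^k$.

We call $T$ \emph{identifiable} if there is an $\real^k$-valued function $W(r,y)$, integrable in $y$ under every $F\in\cF$, such that $\int W(r,y) \dd F(y) = 0$ if and only if $r \in T(F)$. We call $T$ \emph{piecewise continuous} if every nonempty finite-dimensional convex subset of $\cF$ has a nonempty relatively open subset on which $T$ admits a continuous selection. The second kind includes all functionals that are continuous in mixture weights, and so all unique minimizers of scoring functions that are convex in $r \in \real^k$.

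Let $\chi : \sA^\circ \to \real$ be smooth with nowhere vanishing gradient, such as the length, the midpoint or either endpoint. We say that $T$ \emph{determines} $\chi(\SI)$ if there is a map $\psi$ such that $\psi(r) = \chi(x)$ whenever $r \in T(F)$ and $\SI(F) = \{x\}$. No regularity of $\psi$ is required.

\begin{definition} \label{def:rich}
The class $\cF$ is \emph{rich of order} $k$ if there are a finite-dimensional space $E$ of integrable functions and a regular density $f_0 \in E$, with $x(f_0) = [a,b]$, such that
\begin{enumerate}[label=(\roman*)]
\item the members of $E$ are smooth near $a$ and $b$;
\item every $f \in E$ with $\int f = 1$ that is sufficiently close to $f_0$ belongs to $\cF$;
\item the functionals $\int u$, $u[a,b]$, $u^{(j)}(a)$ and $u^{(j)}(b)$, where $0 \le j \le k$, are linearly independent on $u \in E$.
\end{enumerate}
\end{definition}

\begin{prop} \label{pr:rich}
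The following classes, and all classes containing one of them, are rich of every order:
\begin{enumerate}[label=(\roman*)]
\item the finite mixtures of the densities $\varphi_{\mu,1}$ with $\mu$ in a given open interval;
\item the finite mixtures from the location-scale family of any smooth density.
\end{enumerate}
\end{prop}

The mixtures in (i) are log-concave if the interval has length at most two.

\begin{theorem} \label{th:complexity}
Let $\cF$ be rich of order $k$. Then no elicitable functional with action domain in $\real^k$ that is identifiable or piecewise continuous determines $\chi(\SI)$.
\end{theorem}

Thus on the classes in Proposition~\ref{pr:rich} the shortest interval, its length, its midpoint and its endpoints all have infinite elicitation complexity. This answers the question of \citet{DF2020}. Moreover, we may apply the theorem with $k=2$ and $T=\SI$ to a small neighborhood of $f_0$ in Definition~\ref{def:rich}(ii), where $\SI$ is continuous. It follows that $\SI$ is not elicitable relative to any class that is rich of order two. In particular, for a smooth density $g$, non-elicitability in the setting of Theorem~\ref{th:locscale} needs no assumption on bounds or tails.

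The proof studies the directions in which the Bayes risk is affine, as in \citet[Lemma~8]{FKcomplexity}, and then passes to dual coordinates. The closest earlier argument is due to \citet{Jia2026}, who uses such coordinates to find the identifiable elicitation complexity of central moments without regularity assumptions. There a first derivative in the dual coordinates suffices. We need second derivatives, which exist only as measures, and exploit their symmetry, much as one uses the Codazzi equation along the flat leaves of a hypersurface. Continuous functionals are handled by the Borsuk--Ulam theorem, a standard tool for lower bounds in nonlinear approximation \citep{DHM1989}.

\section{Discussion} \label{sec:discussion}

The non-elicitability of the shortest interval is not caused by gaps, multimodality or discontinuity. It appears as soon as the normal family is enlarged by an arbitrarily small second component. In that setting any scoring function that distinguishes between proper intervals at all rewards some forecaster for misreporting. Nor can the defect be repaired, on the classes in Proposition~\ref{pr:rich}, by requesting finitely many additional statistics of the kinds considered here. If shortest intervals are of interest, one should evaluate the predictive distribution itself, or commit to a parametric model and evaluate its parameters. These findings reinforce the preference of \citet{BG2021} for equal-tailed intervals.

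We have not been able to remove all assumptions from Theorem~\ref{th:locscale}. Suppose that $g$ is not smooth, and is unbounded or has irregular tails. Our results then do not exclude an unbounded scoring function that is strictly consistent relative to the finite mixtures. Theorem~3.8 of \citet{BG2021} covers some densities of this type, so it is not formally a special case of our results. It would also be of interest to decide elicitability relative to specific three-parameter families, such as the two-piece normal.

\section*{Appendix: Proofs}

\subsection*{Proof of Lemma \ref{le:stable}}

For each $\eta>0$ we eventually have $f_n[a,b+\eta]>\beta$, so $\limsup \len(x_n) \le b-a$. Since $f[x_n] \to \beta$, the sequence $(x_n)$ is bounded. Each of its limit points has mass $\beta$ and length at most $b-a$, and hence equals $[a,b]$. This proves (i).

A shortest interval of a density has mass exactly $\beta$. If the density is continuous at the endpoints, its values there agree, since otherwise a small shift would increase the mass. Thus $V(x(f_0),f_0)=0$, and at $x(f_0)=[a,b]$ the determinant of \eqref{eq:M} is $f_0(a)(f_0'(a)-f_0'(b))>0$. For $f$ close to $f_0$, the matrix $M(x,f)$ is uniformly close to $M(x(f_0),f_0)$ on a small fixed disc around $x(f_0)$, so $V(\cdot,f)$ is injective on this disc. By (i), all shortest intervals of $f$ lie near its center, and they are zeros of $V(\cdot,f)$. This gives uniqueness and regularity. Smoothness follows from the implicit function theorem.

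\subsection*{Proof of Theorem \ref{th:locscale}}

We begin with the last claim in (ii). If $\cF$ contains the countable mixtures, then $\int |S(x,\cdot)| \, g_{\mu,\sigma}$ is bounded in $(\mu,\sigma)$ by some $C$, as otherwise a suitable mixture would violate integrability. For any density $f$ and any $n$ we get $\int \min\{|S(x,\cdot)|,n\} \, (f * g_{0,\sigma}) \le C$. Letting $\sigma \to 0$ shows that $|S(x,\cdot)| \le C$ almost everywhere.

Next, $S(x,\cdot)$ is locally integrable. Choose a compact set $K$ of positive measure on which $g$ is bounded away from zero, and whose nonempty relatively open subsets all have positive measure. Fix $y_0$. The function $N(t) = \int_K |S(x,y_0+s-t)| \dd s$ is finite, and it is lower semicontinuous, as truncation of $S$ shows. By Baire's theorem it is bounded on a nonempty relatively open set $K' \subseteq K$. Hence
\[
\int |S(x,y_0+v)| \, \mathrm{Leb}\{t \in K' : t+v \in K\} \dd v = \int_{K'} N(t) \dd t < \infty,
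\]
and the weight on the left is continuous in $v$ and positive at $v=0$.

For $x \in \sA^\circ$, let $\cK_x$ be the set of bounded, compactly supported densities $f$ such that $f[x]=\beta$ and no interval of the same length has larger mass. It contains a density $f_x = \eta \one_{[-L,L]} + q\one_x$ with $\eta,q>0$ and $x \subset (-L,L)$. We proceed in three steps.

\paragraph{Step 1} We show that
\begin{equation} \label{eq:ext}
\bar S(x,f) \le \bar S(x',f) \qquad \text{for all } f \in \cK_x \text{ and } x' \in \sA^\circ .
\end{equation}
Put $D = S(x',\cdot)-S(x,\cdot)$. In case (i), for $|\mu| \le L$, $\sigma \le 1$ and $|y| \ge L+R$ the tail condition gives
\[
g_{\mu,\sigma}(y) \le g(y-\mu) \le g(y-L)+g(y+L).
\]
The right-hand side is integrable against $|D|$. By dominated convergence, $f\mapsto\int Df$ is therefore continuous along uniformly bounded, $L^1$-convergent sequences of (possibly continuous) mixtures of these $g_{\mu,\sigma}$. In case (ii), $L^1$ convergence alone suffices.

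Replacing $f$ by $(1-\eps)f+\eps f_x$ and letting $\eps \to 0$ at the end, we may assume that $f$ satisfies the hypothesis of Lemma~\ref{le:stable}(i) with shortest interval $x$. The densities $k_\sigma = f * g_{0,\sigma}$ are bounded by $\|f\|_\infty$ and converge to $f$ in $L^1$ as $\sigma \to 0$. Each $k_\sigma$ is the $L^1$ limit of finite mixtures $k_{\sigma,n}$ of the $g_{\mu,\sigma}$ with $\mu$ in the support of $f$. In case (i) these are bounded by $\|g\|_\infty/\sigma$.

Let $A_{\sigma,n}$ be the increasing affine map that takes some shortest interval of $k_{\sigma,n}$ to $x$. The image density $A_{\sigma,n}k_{\sigma,n}$ lies in $\cF$ and has $x$ as a shortest interval, so its integral against $D$ is nonnegative. By Lemma~\ref{le:stable}(i), for small $\sigma$ a subsequence of $A_{\sigma,n}$ converges to an affine map $A_\sigma$, and $A_\sigma$ tends to the identity as $\sigma \to 0$. Letting $n \to \infty$ gives $\int D \, A_\sigma k_\sigma \ge 0$, and letting $\sigma \to 0$ gives \eqref{eq:ext}.

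\paragraph{Step 2} Put $v_x = \one_x - \beta$. We show that there are numbers $\gamma(x)$ and functions $h_\ell$ such that, almost everywhere,
\begin{equation} \label{eq:form}
S(x,\cdot) = \gamma(x) v_x + h_{\len(x)} .
\end{equation}
Let $x=[a,b]$ have length $\ell$, and let $x' = x+t$ with $0<t<\ell$. For large $L$ choose $\eta,p,q>0$ such that
\[
f = \eta \one_{[-L,L]} + p \one_{(a,a+t/2) \cup (b+t/2,b+t)} + q \one_{(a+t,b)}
\]
is a density with $f[x]=\beta$. This amounts to $\eta(2L-\ell)+pt/2=\alpha$ and $\eta\ell+pt/2+q(\ell-t)=\beta$, which is solvable for small $p$. For $s \in [0,t]$ we have $f[x+s] = \beta - p \dist(s,\{0,t\})$. For other $s$ the third term loses mass linearly, while the first two gain none. Hence for some $c>0$
\[
f[x+s] \le \beta - c \min\{\dist(s,\{0,t\}),1\}, \qquad s \in \real .
\]
Let $u$ be bounded and supported in $[-L,L]$, with $\int u = u[x] = u[x'] = 0$. The function $s \mapsto u[x+s]$ is bounded and Lipschitz, and it vanishes at $0$ and $t$. Thus $f \pm \eps u \in \cK_x \cap \cK_{x'}$ for small $\eps$. By \eqref{eq:ext}, the difference $S(x',\cdot)-S(x,\cdot)$ annihilates $f$ and all such $u$. As $L$ is arbitrary, it is a linear combination of $v_x$ and $v_{x'}$.

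The functions $v_x$ with $\len(x)=\ell$ are linearly independent. Any two intervals $x,x'$ of length $\ell$ are joined by two chains of overlapping intervals of this length that have no intermediate member in common. So the conclusion of the last paragraph holds for all such $x,x'$. By comparing three intervals we see that the coefficient of $v_x$ does not depend on $x'$, which gives \eqref{eq:form}.

\paragraph{Step 3} Let $x \subset x'$ have lengths $\ell<\ell'$. Let $f_1$ be any bounded density on $x$, and let $f_2$ be uniform on an interval of length at least $\alpha\ell'/\beta$ at distance greater than $\ell'$ from $x$. Then $f = \beta f_1+\alpha f_2$ lies in $\cK_x \cap \cK_{x'}$, so $\int (h_{\ell'}-h_\ell) f = 0$. Varying $f_1$ shows that $h_{\ell'}-h_\ell$ is almost everywhere constant on $x$. Since the position of $x$ is arbitrary, it is constant on $\real$, and the constant is zero.

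Now \eqref{eq:ext}, applied to $f_{x'} \in \cK_{x'}$, gives $\gamma(x)(f_{x'}[x]-\beta) \ge 0$ for all $x,x'\in\sA^\circ$. The second factor is positive if $x' \subsetneq x$ and negative if $x' \supsetneq x$. Hence $\gamma=0$, and $S$ is trivial.

\subsection*{Proof of Theorem \ref{th:two}}

Decrease $\eps$ so that Lemma~\ref{le:stable}(ii) applies to $(1-\lambda)\varphi+\lambda\varphi_{\kappa,1}$ for all $\omega = (\lambda,\kappa) \in [0,\eps]^2$. Let $P(x,\omega) \in \cG_\eps$ be the image of this density under the increasing affine map that takes its shortest interval to $x$. Then $\rho_x = P(x,0)$ is the normal density with shortest interval $x$. Denote its mean and standard deviation by $\theta_x = (\mu_x,\sigma_x)$.

It suffices to prove triviality on an arbitrary open disc $U_0$ with closure in $\sA^\circ$. Let $\tau$ exceed the supremum of the standard deviations of the components of $P(x,\omega)$ over $x \in U_0$ and all $\omega$. Let $B$ be the separable Banach space of continuous functions $f$ such that $f/\varphi_{0,\tau}$ vanishes at infinity, with norm $\sup |f|/\varphi_{0,\tau}$. Its dual $B^*$ consists of the signed measures $m$ with $\|m\| = \int \varphi_{0,\tau} \dd |m| < \infty$. It contains $s_x = S(x,y) \dd y$, as well as $V_1(x)$ and $V_2(x)$, and the norms of the last two are bounded on $U_0$. The map $\theta \mapsto \varphi_\theta \in B$ is real analytic for $0<\sigma<\tau$, and $P$ is smooth as a map into $B$. If $m \in B^*$ annihilates all polynomial multiples of $\rho_x$, then $m=0$, because the measure $\rho_x m$ has finite exponential moments and all its moments vanish.

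Put $H(f) = \min_x \bar S(x,f)$ for $f \in \cG_\eps$. Call $m \in B^*$ \emph{optimal at} $x \in U_0$ if $\la m,P(x',\omega) \ra \ge H(P(x',\omega))$ for all $x' \in U_0$ and all $\omega$, with equality for $x'=x$. By consistency, $s_x$ is optimal at $x$.

\paragraph{Step 1} We collect four facts.

(a) \emph{If $m_n$ is optimal at $x_n \to x\in U_0$ and $m_n \to m$ weak$^*$, then $m$ is optimal at $x$.} The inequalities pass to the limit. As $\|m_n\|$ is bounded, we also have
\[
\la m,P(x,\omega) \ra = \lim \la m_n,P(x_n,\omega) \ra \le \lim \la s_x,P(x_n,\omega) \ra = H(P(x,\omega)).
\]

(b) Put $e_j(x) = \sigma_x^j \, \partial_\mu^j \varphi_{\mu,\sigma_x} |_{\mu=\mu_x}$. These Hermite functions form a basis of the polynomial multiples of $\rho_x$. Direct computation gives $V_1(x,e_1) = V_2(x,e_2) = 0$, while $V_1(x,e_2)$ and $V_2(x,e_1)$ are nonzero. Since $\partial_\sigma \varphi_{\mu,\sigma} = \sigma \partial_\mu^2 \varphi_{\mu,\sigma}$,
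\[
\partial_\lambda P(x,(0,\kappa)) = \varphi_{\mu_x+\kappa\sigma_x,\sigma_x} - \rho_x + c_1(\kappa) e_1(x) + c_2(\kappa) e_2(x)
\]
for smooth functions $c_1,c_2$. So for $j \ge 3$ the function $\tilde e_j(x) = \partial_\kappa^j \partial_\lambda P(x,0)$ equals $e_j(x)$ plus a combination of $e_1(x)$ and $e_2(x)$. As $V(x,P(x,\omega))=0$ for all $\omega$, it follows that \emph{$\rho_x, \tilde e_3(x), \tilde e_4(x), \ldots$ form a basis of the polynomial multiples of $\rho_x$ in the kernel of $V(x)$.}

(c) \emph{If $m$ and $m'$ are optimal at $x$, then $m-m' = h \cdot V(x)$ for some $h \in \real^2$.} Indeed, $m-m'$ annihilates every $P(x,\omega)$, and hence the basis in (b). After subtraction of a suitable $h \cdot V(x)$ it annihilates all polynomial multiples of $\rho_x$.

(d) \emph{The map $x' \mapsto V(x,\rho_{x'})$ takes neighborhoods of $x$ to neighborhoods of $0$.} It vanishes at $x$, and differentiating $V(x',\rho_{x'})=0$ shows that its derivative there is $-M(x,\rho_x)$, which is invertible.

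\paragraph{Step 2} Let $U \subseteq U_0$ be an open disc, and suppose that $\|s_x\| \le C$ on a dense subset $X$ of $U$. We show that $s_x$ is constant on $U$.

The ball of radius $C$ in $B^*$ is weak$^*$ compact and metrizable. The closure of $\{(x,s_x) : x \in X\}$ in the product of $U$ with this ball has nonempty compact sections, so it admits a Borel selection $x \mapsto m_x$. By (a), $m_x$ is optimal at $x$. For a smooth map $e : U \to B$ and $i \in \{a,b\}$, define a distribution on $U$ by
\[
\varpi_i(e) = \partial_i \la m_x,e(x) \ra - \la m_x,\partial_i e(x) \ra .
\]
Its value on a test function $\zeta$ is $-\int \la m_x,\partial_i(\zeta e)(x) \ra \dd x$. Thus $\varpi_i$ is linear over $C^\infty(U)$ and continuous under local $C^1$ convergence of $e$. Expanding the definition gives
\begin{equation} \label{eq:closed}
\partial_b \varpi_a(e) - \varpi_a(\partial_b e) = \partial_a \varpi_b(e) - \varpi_b(\partial_a e).
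\end{equation}

The function $x \mapsto \la m_x,P(x,\omega) \ra = \min_{x' \in U} \la m_{x'},P(x,\omega) \ra$ is a minimum of uniformly Lipschitz functions. Wherever it is differentiable, its partial derivatives agree with those of the smooth function that touches it from above, and so equal $\la m_x,\partial_i P(x,\omega) \ra$. Hence $\varpi_i(P(\cdot,\omega))=0$. Differentiating in $\omega$, we find that $\varpi_i$ vanishes on $x \mapsto \rho_x$ and on each $\tilde e_j$.

Call $e$ a \emph{polynomial section} if it is a finite combination of the $e_j$ with coefficients in $C^\infty(U)$. This class is closed under $\partial_a$ and $\partial_b$. By (b), there are distributions $h_{i1},h_{i2}$ on $U$ such that
\[
\varpi_i(e) = h_{i1} V_1(x,e(x)) + h_{i2} V_2(x,e(x))
\]
for all polynomial sections. Write $e(a)$ and $e'(a)$ for the value and the $y$-derivative of $e(x)$ at $y=a$, and similarly for $b$. Then \eqref{eq:closed} becomes
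\begin{equation} \label{eq:five}
\sum_{j=1}^2 (\partial_b h_{aj} - \partial_a h_{bj}) V_j(x,e) + h_{a1} e(b) + h_{b1} e(a) + h_{a2} e'(b) + h_{b2} e'(a) = 0 .
\end{equation}
The five quantities $V_1(x,e)$, $e(a)$, $e(b)$, $e'(a)$, $e'(b)$ can be given arbitrary constant values by a polynomial section. For the last four this is Hermite interpolation. The first can then be adjusted by a multiple of $(y-a)^2(y-b)^2(y-\mu_x)^{2N}\rho_x(y)$, on which $V_1(x)$ is negative for large $N$. Taking $V_1(x,e)=e(a)=e(b)=0$ in \eqref{eq:five} gives $h_{a2}=h_{b2}=0$. Taking only $V_1(x,e)=0$ then gives $h_{a1}=h_{b1}=0$. So $\varpi_i$ vanishes on all polynomial sections.

Fix $x_0 \in U$ and $\theta$ near $\theta_{x_0}$. The Taylor polynomials of $\varphi_\theta$ about $\theta_x$ are polynomial sections. By analyticity they converge, in $C^1$ for $x$ near $x_0$, to the constant map $x \mapsto \varphi_\theta$. Hence $\partial_i \la m_x,\varphi_\theta \ra = 0$ near $x_0$. Countably many of these $\varphi_\theta$ separate the points of $B^*$, and $U$ is connected, so $m_x$ equals a fixed $m$ for almost all $x\in U$.

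By (a), $m$ is optimal at every $x \in U$, and by (c) we have $s_x-m = h \cdot V(x)$ with $h$ depending on $x$. For all $x' \in U$,
\[
h \cdot V(x,\rho_{x'}) = \la s_x,\rho_{x'} \ra - H(\rho_{x'}) \ge 0,
\]
so $h=0$ by (d). Thus $s_x=m$ on $U$.

\paragraph{Step 3} It remains to remove the boundedness assumption. Let $Z$ be the relatively closed set of points of $U_0$ near which $s_x$ is not constant, and suppose that $Z \ne \emptyset$. By Baire's theorem there are $C$ and an open disc $U\subseteq U_0$ centered at some $z_0 \in Z$ such that $\|s_z\| \le C$ on a dense subset of $Z \cap U$. By (d), after shrinking $U$ we find $x_1,x_2,x_3 \in U_0$ and $c>0$ such that for all $z \in U$ the convex hull of the vectors $V(z,\rho_{x_i})$ contains the disc of radius $c$ around $0$.

Let $x \in U \setminus Z$, and let $z$ be the first point of $Z$ on the segment from $x$ to $z_0$. The measure $s_x$ does not change before $z$ is reached, so it is optimal at $z$ by (a). Also by (a), some $m$ with $\|m\| \le C$ is optimal at $z$. Then (c) gives $s_x = m + h \cdot V(z)$, where
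\[
h \cdot V(z,\rho_{x_i}) \ge H(\rho_{x_i}) - C\|\rho_{x_i}\|, \qquad i=1,2,3 .
\]
These inequalities bound $|h|$, and hence $\|s_x\|$, uniformly in $x \in U \setminus Z$. So $\|s_x\|$ is bounded on a dense subset of $U$, and Step~2 contradicts $z_0 \in Z$. Therefore $Z$ is empty and $s_x$ is constant on $U_0$.

\subsection*{Proof of Proposition \ref{pr:rich}}

Let $I$ be the given interval and fix $\mu_0 \in I$. Let $\Lambda$ be a linear combination of the functionals in Definition~\ref{def:rich}(iii), formed at the shortest interval of $\varphi_{\mu_0,1}$. The function $\mu \mapsto \Lambda(\varphi_{\mu,1})$ is real analytic. If it vanishes on $I \setminus \{\mu_0\}$, it vanishes on $\real$, and taking Fourier transforms shows that $\Lambda=0$ as a tempered distribution. Then all its coefficients are zero. So there are distinct $\mu_1,\ldots,\mu_n \in I \setminus \{\mu_0\}$ such that the functionals are independent on the span $E$ of $\varphi_{\mu_0,1},\ldots,\varphi_{\mu_n,1}$. Let $f_0$ be a mixture of these densities with positive weights, almost all of the weight being on $\varphi_{\mu_0,1}$. By Lemma~\ref{le:stable} it is regular, and independence persists at $x(f_0)$. This proves (i).

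Now let $g$ be smooth. Each $\varphi_{\mu_i,1}$ can be approximated by finite mixtures of the $g_{\mu,\sigma}$, simultaneously in $L^1$ and in $C^{k+1}$ on any compact set. To see this, approximate it by a smooth density $f$ with compact support, then $f$ by $f * g_{0,\sigma}$, and then the convolution by Riemann sums. Replace the $\varphi_{\mu_i,1}$ in $E$ and $f_0$ by such approximations. By Lemma~\ref{le:stable}, the requirements of Definition~\ref{def:rich} continue to hold, which proves (ii).

\subsection*{Proof of Theorem \ref{th:complexity}}

Suppose that $T$ is such a functional, with strictly consistent scoring function $S$. Let $E_0 = \{u \in E : \int u=0\}$, of dimension $n$. Choose an open ball $\Omega \subseteq \cF$ in $f_0+E_0$ on which all densities are regular, $x(f)$ is smooth, and Definition~\ref{def:rich}(iii) holds at $x(f)$. In the piecewise continuous case we may assume that $T$ has a continuous selection on $\Omega$. The negative Bayes risk $H(f) = -\min_r \bar S(r,f)$ is finite and convex on $\Omega$.

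Write $\delta_y^j$ for the functional $u \mapsto u^{(j)}(y)$. Given $x=[a,b]$, let $J_j$ be the span of $\delta_a^i$ and $\delta_b^i$ for $0\le i \le j$, with $J_{-1}=\{0\}$. At every $x(f)$, the functional $V_1$ and the generators of $J_k$ are linearly independent on $E_0$. We proceed in five steps.

\paragraph{Step 1} For $f \in \Omega$, let $K(f)$ be the set of $u \in E_0$ such that $H$ is affine on a segment from $f-\eps u$ to $f+\eps u$, for some $\eps>0$. We show that $K(f)$ is a subspace of codimension at most $k$.

For $r \in T(f)$, the function $H+\bar S(r,\cdot)$ is convex and nonnegative. By strict consistency it vanishes exactly at those densities for which $r$ is correct. So $u \in K(f)$ if and only if $r \in T(f \pm \eps u)$ for some $\eps>0$. It follows that $K(f)$ is a subspace, and that on a neighborhood of $f$ in $f+K(f)$ the function $H$ is affine and $\chi(x(\cdot)) = \psi(r)$.

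If $T$ is identifiable, $K(f)$ contains all $u\in E_0$ with $\int W(r,y)u(y) \dd y=0$, which gives the bound. In the other case, suppose that a subspace of dimension $k+1$ meets $K(f)$ only in $0$. The Borsuk--Ulam theorem, applied to the continuous selection on a small sphere in this subspace, gives $u \ne 0$ such that $T(f+u)$ and $T(f-u)$ share a report. This report is also correct for $f$, so $u \in K(f)$, a contradiction.

\paragraph{Step 2} We show that $x(\cdot)$ is constant near $f$ in $f+K(f)$. Put $K=K(f)$. Otherwise, since $\chi(x(\cdot))$ is constant there, the restriction of $x(\cdot)$ to $f+K$ has rank one on an open set. Its image then contains a smooth arc $s \mapsto x_s$ with nonzero velocity $(\zeta_a,\zeta_b)$. Differentiating $V(x(\cdot),\cdot)=0$ along $K$, and using the invertibility of $M$, shows that $V(x_s)$ has rank one on $K$. Hence, locally in $s$, there is a smooth nonzero vector $(c_1(s),c_2(s))$ such that $\Lambda_s = c_1V_1(x_s)+c_2V_2(x_s)$ vanishes on $K$. So do all derivatives of $\Lambda_s$ in $s$.

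Modulo $V_1$ and $J_{j-1}$, the $j$th derivative is $c_2(\zeta_b^j\delta_b^j - \zeta_a^j\delta_a^j)$. If $c_2$ vanishes identically, the $(j+1)$th derivative is $c_1(\zeta_b^{j+1}\delta_b^j - \zeta_a^{j+1}\delta_a^j)$ modulo the same functionals. In either case, taking $j=0,\ldots,k$ yields $k+1$ independent functionals that vanish on $K$, contrary to Step~1.

Consequently $V(x(f))$ vanishes on $K(f)$, and $x(\cdot)$ is constant on every convex set on which $H$ is affine.

\paragraph{Step 3} We pass to dual coordinates. Let $\Omega'$ be the ball concentric with $\Omega$ of half the radius. For large $j$, let $Z_{d,j}$ be the set of $f \in \Omega'$ such that $H$ is affine on $\{f+u : u \in L, |u| \le 1/j\}$ for some subspace $L$ of codimension $d$. These sets are relatively closed, and the $Z_{k,j}$ cover $\Omega'$. By Baire's theorem there is a least $d \le k$ such that some $Z_{d,j}$ has nonempty interior, and $d \ge 2$ by Step~2. By Baire's theorem again, this interior contains a point $f_1$ outside all the $Z_{d-1,j'}$. Then $K(f_1)$ has codimension exactly $d$. As $f \to f_1$, the subspaces $L$ belonging to $f$ converge to $K(f_1)$, since any limit is a subspace of $K(f_1)$ of the same dimension.

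Write $f = f_1+(\xi,t)$ with $\xi \in \real^d$ and $t \in \real^{n-d}$, so that $K(f_1) = \{\xi=0\}$, and regard $H$ as a function of $(\xi,t)$. There are $\eps_1,\eps_2>0$ such that for each $|\xi| \le \eps_1$ there is a matrix $Q_\xi$ for which $H$ is affine on the disc
\begin{equation} \label{eq:disc}
\{ (\xi+Q_\xi t,t) : |t| \le \eps_2 \}.
\end{equation}
For $p \in \real^d$ let $\Sigma(p)$ be the set of maximizers of $p \cdot \xi - H(\xi,0)$ over $|\xi| \le \eps_1$. The set $\sP$ of those $p$ for which $\Sigma(p)$ lies in $\{|\xi|<\eps_1\}$ is open. It is also nonempty. Indeed, $H(\cdot,0)$ is not affine on any segment centered at $0$, so $(0,H(0,0))$ lies outside the closed convex set spanned by $\{(\xi,z) : |\xi|=\eps_1, z \ge H(\xi,0)\}$. The slope of a strictly separating affine function belongs to $\sP$.

Let $\Phi(p,t) = \sup_\xi \{p \cdot \xi - H(\xi,t)\}$, with the supremum taken over the slice of $\Omega$. This is convex in $p$. For $p \in \sP$ and $\xi \in \Sigma(p)$, the vector $p$ is a subgradient of $H(\cdot,0)$ at $\xi$, and it extends to a subgradient $(p,q)$ of $H$ at $(\xi,0)$. The corresponding supporting affine function agrees with $H$ on the disc \eqref{eq:disc}. Hence, for $|t| \le \eps_2$, the supremum is attained at $\xi+Q_\xi t$, and $\Phi(p,t) = \Phi(p,0) - q \cdot t$. We may therefore write
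\[
\Phi(p,t) = \Phi_0(p) + \sum_{i=1}^{n-d} t_i \Phi_i(p), \qquad p \in \sP, \ |t| \le \eps_2,
\]
where $\Phi_0$ is convex and each $\Phi_i$ is a difference of convex functions. For almost every $p\in\sP$ they are all differentiable, and then $\xi = \nabla\Phi_0(p)$ and $Q_\xi t = \sum_i t_i \nabla\Phi_i(p)$. Put
\[
f_p = f_1 + (\nabla\Phi_0(p),0), \qquad u_{p,t} = \Bigl( \sum_i t_i \nabla\Phi_i(p), \, t \Bigr) \in E_0 .
\]
By Step~2, for almost every $p\in\sP$ and all $t\in\real^{n-d}$,
\begin{equation} \label{eq:constraints}
V(x(f_p),f_p) = 0, \qquad V(x(f_p),u_{p,t}) = 0 .
\end{equation}

\paragraph{Step 4} By Step~2 the shortest interval takes a single value $x_p$ on $\Sigma(p)$. As $\Sigma$ has a closed graph, $x_p$ is continuous in $p$. We show that its length $\ell_p$ is not locally constant on $\sP$.

Take $p_0 \in \sP$ and $\xi_0 \in \Sigma(p_0)$, and define $v_0 \in \real^d$ by $V_1(x_{p_0},f_1+(\xi,0)) = v_0 \cdot (\xi-\xi_0)$. We have $v_0 \ne 0$, because $V_1(x_{p_0})$ is nonzero on $E_0$ but vanishes on the directions of the disc \eqref{eq:disc} through $\xi_0$. As $\xi_0$ is an interior point, there is a largest $\lambda^* \ge 0$ such that $\xi_0 \in \Sigma(p^*)$ for $p^* = p_0+\lambda^* v_0$. Then $x_{p^*} = x_{p_0}$, so $v_0 \cdot (\xi-\xi_0)=0$ on $\Sigma(p^*)$. This implies $\Sigma(p^*) \subseteq \Sigma(p_0)$, whence $p^* \in \sP$.

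For $p = p_0+\lambda v_0$ with $\lambda>\lambda^*$, every $\xi \in \Sigma(p)$ does strictly better than $\xi_0$ for $p$ and no better for $p_0$. Thus $v_0 \cdot (\xi-\xi_0)>0$. So $x_{p_0}$ has mass greater than $\beta$ under $f_1+(\xi,0)$, and $\ell_p<\ell_{p^*}$.

\paragraph{Step 5} We use three standard facts on functions of locally bounded variation. For such a function $w$, let $\tilde Dw$ be the diffuse part of its derivative, that is, the sum of the absolutely continuous and Cantor parts. It is concentrated on the set where $w$ has an approximate limit $\tilde w$, and it is the whole derivative if $w$ is continuous.
\begin{enumerate}[label=(\Alph*)]
\item The gradient of a convex function is locally bounded and of locally bounded variation. Its derivative is a symmetric, positive semidefinite matrix-valued measure \citep[Section~6.3]{EG2015}.
\item If $w$ is locally bounded and $\Psi$ is $C^1$, then $\tilde D(\Psi \circ w) = \nabla\Psi(\tilde w) \tilde Dw$ \citep[Theorem~3.96]{AFP2000}.
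\item For real-valued $w$, the measure $\tilde Dw$ vanishes on subsets of $\{\tilde w=0\}$ \citep[Proposition~3.92]{AFP2000}.
\end{enumerate}
Apply these to $w = (\nabla\Phi_0,\ldots,\nabla\Phi_{n-d})$ on $\sP$, and put $\gamma = |\tilde Dw|$. For a smooth real-valued function $z$ of $w$, write $\partial z \in \real^d$ for the density of $\tilde Dz$ with respect to $\gamma$. From now on $f_p$ and $u_{p,t}$ are defined through $\tilde w(p)$. By continuity, \eqref{eq:constraints} then holds $\gamma$-almost everywhere. By (A), the densities $A$ of $\tilde D\nabla\Phi_0$ and $B_t$ of $\sum_i t_i \tilde D\nabla\Phi_i$ are symmetric matrices, and $A$ is positive semidefinite.

We need one consequence of (B) and (C). If $N$ is a matrix whose entries are smooth functions of $w$, then at $\gamma$-almost every point
\begin{equation} \label{eq:rank}
c^\top N = 0 \ \text{ and } \ Nt = 0 \quad \Longrightarrow \quad \sum_{i,l} c_i t_l \, \partial N_{il} = 0 .
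\end{equation}
Indeed, on the set where $N$ has rank $m$, the minors of order $m+1$ vanish, and so do their derivatives, almost everywhere. At such a point choose bases in which $N$ is the $m \times m$ identity bordered by zeros. The derivatives of the bordered minors are the $\partial N_{il}$ with $i,l>m$, which gives \eqref{eq:rank}.

Write $x(f_p)=[a,b]$ and $\ell=b-a$. By Step~4, $\partial\ell \ne 0$ on a set of positive $\gamma$-measure. Fix a point $p$ in this set at which all the almost everywhere statements used below hold. For a functional $\Lambda$ on $E_0$, define $\Lambda^\xi \in \real^d$ by $\Lambda((\xi,0)) = \Lambda^\xi \cdot \xi$, and put $v = V_1(x(f_p))^\xi$. Differentiating the $V_1$ equations in \eqref{eq:constraints}, and using the $V_2$ equations, gives
\begin{equation} \label{eq:AB}
Av = -f_p(a) \, \partial\ell, \qquad B_t v = -u_{p,t}(a) \, \partial\ell .
\end{equation}
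Since $Av \ne 0$ and $A$ is positive semidefinite, $v \cdot Av>0$. Thus $v \cdot \partial\ell \ne 0$, and at least one of $v \cdot \partial a$ and $v \cdot \partial b$ is nonzero. Assume that $v \cdot \partial b \ne 0$; the other case is symmetric.

Let $\mathcal W$ be the space of functionals on $E_0$ that vanish on $K_p = \{u_{p,t} : t \in \real^{n-d}\}$. It has dimension $d$. We claim that for each $j=0,\ldots,k$ it contains a member of $J_j$ in which $\delta_b^j$ has a nonzero coefficient. For $j=0$ take $V_2$. Suppose that $\Lambda$ is such a member for some $j<k$, with coefficients $c_a$ and $c_b \ne 0$ at $\delta_a^j$ and $\delta_b^j$. Let $u=u_{p,t}$ be any element of $K_p$ that is annihilated by $J_j$. Let $N$ be the matrix that maps $t$ to the values of the generators of $J_j$ on $u_{p,t}$, as a function of $p$. Then \eqref{eq:rank} applies to $t$ and the coefficient vector of $\Lambda$. As the derivatives of $u$ up to order $j$ vanish at $a$ and $b$, it reads
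\[
B_t \Lambda^\xi + c_a u^{(j+1)}(a) \, \partial a + c_b u^{(j+1)}(b) \, \partial b = 0 .
\]
Take the inner product with $v$. By the symmetry of $B_t$, by \eqref{eq:AB}, and since $u(a)=0$, we have $v \cdot B_t\Lambda^\xi = \Lambda^\xi \cdot B_tv = 0$. Hence the functional
\[
c_a (v \cdot \partial a) \, \delta_a^{j+1} + c_b (v \cdot \partial b) \, \delta_b^{j+1}
\]
vanishes on all elements of $K_p$ that are annihilated by $J_j$. It therefore lies in $\mathcal W+J_j$, which proves the claim for $j+1$.

The $k+1$ functionals so obtained are linearly independent on $E_0$. This contradicts $\dim \mathcal W = d \le k$ and completes the proof.

\begin{thebibliography}{99}

\bibitem[Ambrosio et al.(2000)]{AFP2000}
Ambrosio, L., Fusco, N. and Pallara, D. (2000). \emph{Functions of Bounded Variation and Free Discontinuity Problems}. Oxford University Press.

\bibitem[Askanazi et al.(2018)]{Askanazi2018}
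Askanazi, R., Diebold, F. X., Schorfheide, F. and Shin, M. (2018). On the comparison of interval forecasts. \emph{J. Time Series Anal.} 39, 953--965.

\bibitem[Brehmer and Gneiting(2021)]{BG2021}
Brehmer, J. R. and Gneiting, T. (2021). Scoring interval forecasts: Equal-tailed, shortest, and modal interval. \emph{Bernoulli} 27, 1993--2010. Numbering refers to arXiv:2007.05709, version of October 2020.

\bibitem[Dearborn and Frongillo(2020)]{DF2020}
Dearborn, K. and Frongillo, R. (2020). On the indirect elicitability of the mode and modal interval. \emph{Ann. Inst. Statist. Math.} 72, 1095--1108.

\bibitem[DeVore et al.(1989)]{DHM1989}
DeVore, R. A., Howard, R. and Micchelli, C. (1989). Optimal nonlinear approximation. \emph{Manuscripta Math.} 63, 469--478.

\bibitem[Evans and Gariepy(2015)]{EG2015}
Evans, L. C. and Gariepy, R. F. (2015). \emph{Measure Theory and Fine Properties of Functions}, revised edition. CRC Press.

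\bibitem[Fissler et al.(2021)]{FFHR2021}
Fissler, T., Frongillo, R., Hlavinov\'a, J. and Rudloff, B. (2021). Forecast evaluation of quantiles, prediction intervals, and other set-valued functionals. \emph{Electron. J. Stat.} 15, 1034--1084.

\bibitem[Fissler and Ziegel(2016)]{FZ2016}
Fissler, T. and Ziegel, J. F. (2016). Higher order elicitability and Osband's principle. \emph{Ann. Statist.} 44, 1680--1707.

\bibitem[Frongillo and Kash(2021a)]{FKcomplexity}
Frongillo, R. M. and Kash, I. A. (2021a). Elicitation complexity of statistical properties. \emph{Biometrika} 108, 857--879.

\bibitem[Frongillo and Kash(2021b)]{FKtruth}
Frongillo, R. M. and Kash, I. A. (2021b). General truthfulness characterizations via convex analysis. \emph{Games Econom. Behav.} 130, 636--662.

\bibitem[Gneiting(2011)]{Gneiting2011}
Gneiting, T. (2011). Making and evaluating point forecasts. \emph{J. Amer. Statist. Assoc.} 106, 746--762.

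\bibitem[Heinrich(2014)]{Heinrich2014}
Heinrich, C. (2014). The mode functional is not elicitable. \emph{Biometrika} 101, 245--251.

\bibitem[Heinrich-Mertsching and Fissler(2022)]{HMF2022}
Heinrich-Mertsching, C. and Fissler, T. (2022). Is the mode elicitable relative to unimodal distributions? \emph{Biometrika} 109, 1157--1164.

\bibitem[Jia(2026)]{Jia2026}
Jia, J. (2026). An unbounded gap between identification and identifiable elicitation: Central moments. arXiv:2610.24009.

\bibitem[Lambert et al.(2008)]{Lambert2008}
Lambert, N. S., Pennock, D. M. and Shoham, Y. (2008). Eliciting properties of probability distributions. In \emph{Proceedings of the 9th ACM Conference on Electronic Commerce}, 129--138.

\bibitem[Osband(1985)]{Osband1985}
Osband, K. H. (1985). \emph{Providing Incentives for Better Cost Forecasting}. Ph.D. thesis, University of California, Berkeley.

\bibitem[Winkler(1972)]{Winkler1972}
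Winkler, R. L. (1972). A decision-theoretic approach to interval estimation. \emph{J. Amer. Statist. Assoc.} 67, 187--191.

\end{thebibliography}

\end{document}
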